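# Cotype and the paths of stochastic convolutions with arbitrary semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study path regularity of stochastic convolutions with a general $C_0$-semigroup. In a Banach space of cotype 2, every Ornstein–Uhlenbeck process driven by a Brownian motion in the space has a continuous version. This fails in general Banach spaces, and it fails in Hilbert space for white noise. For jump noise we remove contractivity from the standard càdlàg theorem. In particular, the convolution of any $C_0$-semigroup on a Hilbert space with any Lévy process in that space has a càdlàg version.

## 1. Problems and results

Throughout, $E$ is a real separable Banach space, $S$ is a $C_0$-semigroup on $E$ with generator $A$, and $M=\sup_{t\le2}\|S(t)\|$. Time runs over $[0,1]$. For a random vector we write $\|\xi\|_p=(\mathbb E\|\xi\|^p)^{1/p}$.

### Brownian noise

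Let $W_H$ be a cylindrical Wiener process on a separable Hilbert space $H$, and let $B:H\to E$ be bounded. The equation $dU=AU\,dt+B\,dW_H$, $U_0=0$, has a weak solution exactly when $S(\cdot)B$ is stochastically integrable on $(0,1)$ [2]. We then say that *$U$ exists*, and
$$U_t=\int_0^tS(t-s)B\,dW_H(s).$$
The noise is *$E$-valued* if $W=BW_H$ is a Brownian motion in $E$.

**Problem 1.** If the noise is $E$-valued and $U$ exists, does $U$ have a continuous version?

The answer was known to be yes in spaces of type 2, by the factorisation method of Da Prato, Kwapień and Zabczyk [4, 13]. It was also known for analytic semigroups [6] and for the rotation group on the continuous functions on the circle [5]. The unbounded scalar convolutions of Brzeźniak, Peszat and Zabczyk [3] give no counterexample for that group, because the corresponding $U$ does not exist [5].

**Theorem 1.** *Let $E$ have cotype 2, with Gaussian cotype constant $c$. If the noise is $E$-valued and $U$ exists, then $U$ has a continuous version. Moreover, with $C$ absolute,*
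$$\mathbb E\sup_{t\le1}\|U_t\|\le CM\big(\|W_1\|_2+c\|U_1\|_2\big).\tag{1}$$

Together with the type 2 case, this covers every $L^p$ with $1\le p<\infty$.

For Hilbert spaces, factorisation gives continuity when $\int_0^1t^{-\alpha}\|S(t)B\|_{HS}^2dt<\infty$ for some $\alpha>0$ [4]. Existence is the same condition with $\alpha=0$. Discontinuous diagonal examples were known with unbounded noise coefficients; see [9].

**Problem 2.** For bounded $B$, is $\alpha=0$ enough for continuity?

**Theorem 2.** *Both problems have negative answers in general. In each of the following settings there is an example in which $U$ exists, but for some $x^*\in E^*$ the process $\langle U_t,x^*\rangle$ is almost surely unbounded on the dyadic points of $[0,1]$.*

*(a) $E=\{f\in C[0,1]:f(1)=0\}$, $S$ is left translation, and the noise is one-dimensional.*

*(b) $E=H$ is a Hilbert space, $B=I$, and $S$ is bounded with $\int_0^\infty\|S(t)\|_{HS}^2dt<\infty$.*

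### Jump noise

Let $\tilde N$ be a compensated Poisson random measure on $(0,1]\times\mathcal Z$ with $\sigma$-finite intensity $ds\,\nu(dz)$. For predictable $\xi$, put
$$X_t=\int_0^t\!\int_{\mathcal Z}S(t-s)\xi(s,z)\,\tilde N(ds,dz).$$

**Problem 3.** Does $X$ have a càdlàg version for an arbitrary $C_0$-semigroup, at least for additive Lévy noise in a Hilbert space?

Factorisation produces continuous paths, so it does not apply. The known general theorems assume quasi-contractivity (Kotelenez [10], Hausenblas–Seidler [8], Marinelli–Prévôt–Röckner [12], Zhu–Brzeźniak–Liu [19], and recently [20]) or a bounded $H^\infty$-calculus of angle less than $\pi/2$ [7].

For arbitrary semigroups and Brownian noise, predictable integrands that are $L^p$ in time give continuous paths when $p>2$ [4, 14]. Veraar and van Winden [18] recently showed that this fails for $p=2$. We prove the jump counterpart for every $p>2$.

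**Theorem 3.** *Let $E$ have martingale type 2, for example a Hilbert space. Let $2<p<\infty$ and $a_s=(\int\|\xi(s,z)\|^2\nu(dz))^{1/2}$. If $\int_0^1a_s^pds<\infty$ a.s., then $X$ has a càdlàg version. With $C=C(p,E)$,*
$$\mathbb E\sup_{t\le1}\|X_t\|^p\le CM^p\,\mathbb E\int_0^1\Big(a_s^p+\int\|\xi(s,z)\|^p\nu(dz)\Big)ds,\tag{2}$$
$$\mathbb E\sup_{t\le1}\|X_t\|^2\le CM^2\,\mathbb E\Big(\int_0^1a_s^p\,ds\Big)^{2/p}.\tag{3}$$

**Corollary.** *Let $E$ have martingale type 2. Let $F,G,\Psi$ be Lipschitz maps from $E$ into $E$, $\gamma(H,E)$ and $L^2(\nu;E)$, respectively. For every $C_0$-semigroup and every square integrable initial value, the equation*
$$du=(Au+F(u))\,dt+G(u)\,dW_H+\int\Psi(u_{t-})(z)\,\tilde N(dt,dz)$$
*has a unique càdlàg mild solution with $\mathbb E\sup_t\|u_t\|^2<\infty$.*

Outside Hilbert space, the small jumps of a Lévy process need not be square summable, so additive noise needs a separate statement. Let $L$ be an $E$-valued Lévy process with jump measure $N$, and put
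$$Y_t^\varepsilon=\int_0^t\!\int_{\varepsilon<\|x\|\le1}S(t-s)x\,\tilde N(ds,dx).$$

**Theorem 4.** *Let $E$ have finite cotype. Assume*

**(R)** *for each $t\le1$, $Y_t^\varepsilon\to Y_t$ in $L^1(\Omega;E)$ as $\varepsilon\to0$, and $\mathbb E\|Y_t\|=O(t^\theta)$ for some $\theta>0$.*

*Then $Y$ has a càdlàg version. Condition (R) is automatic if $E$ is a Hilbert space, if $E=L^q$ with $2\le q<\infty$, or if $S$ is analytic. In these cases $\int_0^tS(t-s)\,dL_s$ has a càdlàg version for every $E$-valued Lévy process $L$.*

To my knowledge, all four theorems are new. I do not decide Problem 1 for spaces of finite cotype that have neither type 2 nor cotype 2.

### The idea

Basse-O'Connor and Rosiński [1] characterise moving averages of finite variation using the cotype 2 of $BV$. Cotype turns the fact that an infinitely divisible vector lies in a space into a square-integral bound on norms. Shift invariance then turns that bound into regularity of the kernel.

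We apply this mechanism to the state space. For Theorem 1 it shows that the localised kernels $B^*S(\cdot)^*x^*$ have absolutely convergent Fourier series. For Theorem 4 it bounds the number of jumps of each size, which lets us cut the Lévy measure at a different level on each dyadic time scale. The same cutting proves Theorem 3.

### Standard facts

We use the following; see [11].

- **(J)** Adding an independent centred summand does not decrease the expectation of a convex function.
- **(D)** If $\eta,\xi$ are centred Gaussian vectors and the covariance of $\eta$ is dominated by that of $\xi$, then $\|\eta\|_2\le\|\xi\|_2$. Covariance domination also preserves stochastic integrability.
- **(C)** If $F$ is the supremum of a bounded centred Gaussian process with variances at most $\sigma^2$, then $\operatorname{Var}F\le\sigma^2$. For $m$ such suprema and either sign, $\mathbb E\max_i\pm(F_i-\mathbb EF_i)\le\sigma\sqrt{2\log m}$.
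- **(M)** A centred Gaussian vector $\zeta$ in $\mathbb C=\mathbb R^2$ satisfies $\mathbb E|\zeta|\ge\|\zeta\|_2/\sqrt3$.

## 2. Proof of Theorem 1

The constant $c\ge1$ is such that $\sum\|x_i\|^2\le c^2\mathbb E\|\sum g_ix_i\|^2$ for independent standard Gaussians $g_i$. The first lemma is the Gaussian form of the cotype lemma in [1].

**Lemma 5.** *Let $\xi$ be a centred Gaussian vector in $E$. Let $\Phi:[0,h]\to E$ be continuous, with $\int_0^h\langle\Phi,y^*\rangle^2\le\mathbb E\langle\xi,y^*\rangle^2$ for all $y^*\in E^*$. Then $\int_0^h\|\Phi\|^2\le c^2\|\xi\|_2^2$.*

*Proof.* Divide $[0,h]$ into $m$ equal intervals. Let $x_i$ be $(h/m)^{1/2}$ times the average of $\Phi$ over the $i$th interval. By Jensen's inequality, the covariance of $\sum g_ix_i$ is dominated by that of $\xi$. By (D), $\sum\|x_i\|^2\le c^2\|\xi\|_2^2$. Let $m\to\infty$. ∎

Let $e_k$, $k\in\mathbb Z$, be the characters of a circle $\mathbb T$, and let $\gamma_k$ be independent standard complex Gaussians. For $a\in\ell^1(\mathbb Z)$ put
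$$\rho(a)=\mathbb E\sup_{t\in\mathbb T}\Big|\sum_ka_k\gamma_ke_k(t)\Big|.$$
This norm depends only on the moduli $|a_k|$, and hence is monotone in them. The next proof uses the Mehler kernel in the manner of Pisier's work on Sidon systems [15].

**Lemma 6.** *If $f=\sum a_ke_k$ with $a\in\ell^1$, then $\rho(a)\le\sqrt2\,\|f\|_\infty^{1/3}\|a\|_{\ell^1}^{2/3}$.*

*Proof.* By continuity in $\ell^1$, assume that $a\ne0$ has finite support $K$. The group $\{|\zeta|=1\}\times\mathbb T$ acts on $\mathbb C^K$ by $((\zeta,u)w)_k=\zeta e_k(u)w_k$. The action preserves the law of $\gamma=(\gamma_k)_{k\in K}$ and the function $F(w)=\sup_t|\sum a_kw_ke_k(t)|$.

Choose Borel functions $\tau(w)\in\mathbb T$ and $\eta(w)$, with $|\eta|=1$, such that $F(w)=\sum a_kw_k\varphi_k(w)$ for $\varphi_k=\eta\, e_k(\tau)$. Average over the group:
$$\psi_k(w)=\iint\zeta e_k(u)\,\varphi_k((\zeta,u)w)\,d\zeta\,du.$$
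Then $|\psi_k|\le1$, and:

1. $F(w)=\sum a_kw_k\psi_k(w)$.
2. $|\sum a_k\psi_k(w)\overline{\psi_k(w')}|\le\|f\|_\infty$ for all $w,w'$, since the sum is an average of unimodular multiples of values of $f$.
3. $\psi_k((\zeta,u)w)=\overline{\zeta e_k(u)}\,\psi_k(w)$.

By property 3, $\psi_k$ is odd, so its even Wiener chaos components vanish. Property 3 also makes $\psi_k$ orthogonal to every $w_l$, and to $\bar w_l$ for $l\ne k$. Its first chaos component is therefore $m_k\bar w_k$, where $m_k=\mathbb E[\gamma_k\psi_k(\gamma)]$. By property 1, $\rho(a)=\sum a_km_k$.

Choose unimodular $z_k$ with $a_kz_k=|a_k|$, and write $zw=(z_kw_k)_k$. The function $w\mapsto\psi_k(zw)$ is odd, is bounded by 1, and has first chaos component $m_k\bar z_k\bar w_k$.

For $0<\delta\le1$ let $\gamma'=\delta\gamma+\sqrt{1-\delta^2}\,\gamma''$, with $\gamma''$ an independent copy of $\gamma$. By Mehler's formula, the $d$th chaos contributes to correlations between $\gamma$ and $\gamma'$ with a factor $\delta^d$. Thus
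$$\mathbb E\big[\psi_k(\gamma)\overline{\psi_k(z\gamma')}\big]=\delta z_k|m_k|^2+r_k,\qquad|r_k|\le\delta^3.$$
Multiply by $a_k$, sum, and use property 2:
$$\delta\sum|a_k||m_k|^2\le\|f\|_\infty+\delta^3\|a\|_{\ell^1}.$$
Taking $\delta^3=\|f\|_\infty/\|a\|_{\ell^1}$ gives $\sum|a_k||m_k|^2\le2\|f\|_\infty^{2/3}\|a\|_{\ell^1}^{1/3}$. Now apply Cauchy–Schwarz to $\sum a_km_k$. ∎

The next lemma is a form of Fernique's theorem on vector-valued stationary processes. We recall its proof, following [17].

**Lemma 7.** *A centred stationary $E$-valued Gaussian process $Z$ on a finite abelian group $G$ satisfies*
$$\mathbb E\max_t\|Z_t\|\le C\Big(\mathbb E\|Z_0\|+\sup_{\|x^*\|\le1}\mathbb E\max_t\langle Z_t,x^*\rangle\Big).$$

*Proof.* It suffices to bound $\mathbb E\max_{F\times G}\langle Z_t,f\rangle$ for finite subsets $F$ of the dual ball. Put $d(f,f')=\|\langle Z_0,f-f'\rangle\|_2$ and $d_f(s,t)=\|\langle Z_s-Z_t,f\rangle\|_2$. Let $N_0=1$ and $N_n=2^{2^n}$ for $n\ge1$.

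Let $r_n(f)$ be the least $d_f$-covering radius of a subset of $G$ with at most $N_n$ points, attained at $T_n(f)$. Since $|d_f-d_{f'}|\le2d(f,f')$, we have $|r_n(f)-r_n(f')|\le2d(f,f')$.

Fernique's lower bound for stationary scalar processes states that
$$\sum_n2^{n/2}r_n(f)\le C\,\mathbb E\max_t\langle Z_t,f\rangle.$$
Talagrand's majorising measure theorem gives sets $F_n\subset F$ with $|F_n|\le N_n$ and
$$\max_f\sum_n2^{n/2}d(f,F_n)\le C\,\mathbb E\|Z_0\|.$$
The set $A_n=\{(f',t'):f'\in F_n,\ t'\in T_n(f')\}$ has at most $N_n^2\le N_{n+1}$ points. In the canonical metric of $\langle Z_t,f\rangle$, its distance from $(f,t)$ is at most $3d(f,F_n)+r_n(f)$. The generic chaining bound for the sequence $A_0,A_0,A_1,A_2,\dots$ finishes the proof. ∎

We now prove Theorem 1. Put $b=\|W_1\|_2$, $u=\|U_1\|_2$ and $R=M(b+cu)$. Fix $\|x^*\|\le1$ and let $g(r)=B^*S(r)^*x^*$. Then $\|g(r)\|\le Mb$ for $r\le2$.

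Let $\Lambda(r)=(1-|r-1|)_+$. For $h=2^{-j}$, $j\ge0$, the function $f_h(r)=\Lambda(r/h)g(r)$ is supported in $[0,2h]$. View it on the circle of length $4h$, and put
$$\hat f_h(k)=\frac1{4h}\int f_h\,e_{-k}\in H_{\mathbb C},\qquad a_k=\|\hat f_h(k)\|.$$

**Step 1: cotype gives regularity of the kernel.** We claim that
$$\sum_ka_k\le cMu\,h^{-1/2}.\tag{4}$$
Let $P=(4h)^{-1}\sum_{|k|\le n}a_k^{-1}\hat f_h(k)e_k$, omitting terms with $a_k=0$. This function takes values in the real space $H$. Put
$$\Phi(\delta)=\int_0^hS(s)BP(s+\delta)\,ds.$$
Since $\Lambda(\cdot/h)=h^{-1}1_{[0,h]}*1_{[0,h]}$, Parseval's identity and the semigroup law give
$$\sum_{|k|\le n}a_k=\int\langle f_h,P\rangle=\frac1h\int_0^h\langle S(\delta)\Phi(\delta),x^*\rangle\,d\delta\le Mh^{-1/2}\Big(\int_0^h\|\Phi\|^2\Big)^{1/2}.$$

For $y^*\in E^*$, let $\varphi(s)=1_{[0,h]}(s)B^*S(s)^*y^*$. The periodic function $\delta\mapsto\langle\Phi(\delta),y^*\rangle=\int\langle\varphi(s),P(s+\delta)\rangle ds$ has $k$th Fourier coefficient of modulus at most $\|\hat\varphi(k)\|$. Hence
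$$\int_0^h\langle\Phi,y^*\rangle^2\le\int\|\varphi\|^2\le\mathbb E\langle U_1,y^*\rangle^2.$$
Lemma 5 gives $\int_0^h\|\Phi\|^2\le c^2u^2$, which proves (4).

**Step 2: the random Fourier series.** The random scalar function $F(r)=\Lambda(r/h)\langle S(r)W_1,x^*\rangle$ is continuous, and $\|F\|_\infty\le M\|W_1\|$. Its Fourier coefficients are Gaussian with $\mathbb E|\hat F(k)|^2=a_k^2$. By (M), $a_k/\sqrt3\le\mathbb E|\hat F(k)|\le a_k$.

Use the monotonicity and convexity of $\rho$, then Lemma 6, Hölder's inequality and (4):
$$\rho(a)\le\sqrt3\,\mathbb E\rho(\hat F)\le\sqrt6\,(Mb)^{1/3}\Big(\sum a_k\Big)^{2/3}\le\sqrt6\,R\,h^{-1/3}.$$

Extend $dW_H$ to white noise on the circle $\mathbb R/4\mathbb Z$, and set $V_t^h=\int\langle f_h(t-s),dW_H(s)\rangle$. At lags $|t|\le2h$ its covariance is
$$\int_{\mathbb R}\langle f_h(r),f_h(r+t)\rangle\,dr=4h\sum_ka_k^2e_k(t).$$
On an interval of length $2h$, the process $V^h$ therefore has the law of $\sqrt{8h}\operatorname{Re}\sum a_k\gamma_ke_k$. The circle is covered by $2/h$ such intervals, and $\operatorname{Var}V_t^h\le2hR^2$. By (C),
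$$\mathbb E\sup_tV_t^h\le CR\big(h^{1/6}+\sqrt{h\log(2/h)}\big).\tag{5}$$

**Step 3: summing the scales.** For $0<r\le2$ we have $\sum_{j\ge0}\Lambda(2^jr)=2-r$. So the function
$$\kappa=\tfrac12\Big(\Lambda+\sum_{j\ge0}\Lambda(2^j\,\cdot)\Big)$$
equals 1 on $(0,1]$, equals $2-r$ on $[1,2]$, and vanishes elsewhere. Representing $t-s$ in $[0,4)$, define
$$Z_t=\int_{\mathbb R/4\mathbb Z}\kappa(t-s)S(t-s)B\,dW_H(s).$$
By (D) and the semigroup law, this stationary process exists and $\mathbb E\|Z_0\|\le(1+M)u$. Also $\langle Z_t,x^*\rangle=\frac12(V_t^1+\sum_{j\ge0}V_t^{2^{-j}})$ in $L^2$.

The bounds (5) are summable over $h=2^{-j}$, uniformly in $x^*$. Lemma 7 therefore gives $\mathbb E\max_G\|Z_t\|\le CR$ on every dyadic subgroup $G$.

For $t\in[0,1]$, the difference $Z_t-U_t$ depends only on the noise outside $[0,1]$. By (J), estimate (1) holds with the supremum taken over dyadic times.

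**Step 4: continuity.** For large $n$, let $J_n=n(n-A)^{-1}$. Integration by parts shows that $J_nU$ has the continuous version
$$J_nW_t+\int_0^tS(t-s)AJ_nW_s\,ds.$$
Apply Step 3 with $(I-J_n)B$ in place of $B$. Both $\|(I-J_n)W_1\|_2$ and $\|(I-J_n)U_1\|_2$ tend to zero by dominated convergence. Hence $J_nU$ is Cauchy in $L^1(\Omega;C([0,1];E))$. Its limit is a version of $U$ and satisfies (1). ∎

## 3. Proof of Theorem 2

Both examples make contributions from widely separated time scales peak at the same time. Let $J=[\frac12,1]$. For a continuous process $V$ on $J$, write $\omega_h(V)=\mathbb E\max_{|s-t|\le h}|V(s)-V(t)|$.

**Lemma 8.** *Let $V_k$ be jointly Gaussian, centred, continuous processes on $J$. Let $h_k\le1/4$ be powers of 2 with $h_{k+1}\le h_k/4$. Suppose that, for some $K$:*

*(i) $\operatorname{Var}V_k(t)\le K^2h_k$;*

*(ii) $\sum_{j<k}\omega_{h_k}(V_j)\le K2^{-k}$;*

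*(iii) $\mathbb E\max_IV_k\ge\mu_k\ge0$ for all intervals $I\subset J$ of length $h_k$, where $\sum\mu_k=\infty$.*

*Then $\sum_kV_k$ has infinite expected supremum over the dyadic points of $J$.*

*Proof.* Let $\varepsilon_k=\sqrt{2h_k\log(1/h_k)}$, which is summable. Partition $J$ into intervals $I$ of length $h_n$. By (C),
$$\mathbb E\min_I\max_IV_n\ge\mu_n-K\varepsilon_n.$$
Put $s_n=\mathbb E\max_J\sum_{k\le n}V_k$. Maximise $V_n$ on an interval $I$ that contains a maximiser of $\sum_{k<n}V_k$. This gives
$$s_n\ge s_{n-1}-K2^{-n}+\mu_n-K\varepsilon_n,$$
so $s_n\to\infty$.

Restricting the maximum in $s_n$ to the grid of mesh $h_{n+1}$ costs at most $K2^{-n-1}$. The tail $\sum_{k>n}V_k$ has standard deviation at most $2K\sqrt{h_{n+1}}$, so adding it on this grid costs at most $2K\varepsilon_{n+1}$. ∎

A countable centred Gaussian family with infinite expected supremum is a.s. unbounded, by the zero–one law and Fernique's integrability theorem. Note that (ii) can always be arranged by taking $h_k$ small once $V_1,\dots,V_{k-1}$ are fixed.

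### Example (a)

Extend functions in $E$ by zero to the right, and let $S(t)f=f(\cdot+t)$. Let $\beta$ be a two-sided real Brownian motion. For smooth compactly supported $g$, put $V^g(t)=\int_{\mathbb R}g(t-s)\,d\beta_s$.

Given $h_k$, there is a smooth $g_k$ supported in $(0,h_k)$ with
$$\|g_k\|_\infty\le2^{-k},\qquad\mathbb E\max_{[0,h_k]}V^{g_k}=1/k.$$
To see this, take a nonzero smooth $\varphi$ with this support and bound, and let $g(s)=\varphi(s)\cos(ns^2)$. As $n\to\infty$, the Riemann–Lebesgue lemma shows that the covariance of $V^g$ tends to $\frac12\int\varphi^2$ at lag zero and to zero at every other lag. The values at any finite set of times thus become independent in the limit, so $\mathbb E\max_{[0,h_k]}V^g\to\infty$. Take $n$ large and scale $g$ down.

Put $V_k=V^{g_k}$, and define $\xi_k(v)=\int_0^1g_k(v+r)\,d\beta_r$ for $v\in[0,1]$. Then $\xi_k$ is a Gaussian vector in $E$ that vanishes on $[h_k,1]$, and $\mathbb E|\xi_k(0)|<2^{-k}$. Choose the $h_k$ recursively so small that (ii) holds with $K=1$ and
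$$\mathbb E\max_{v\le h_{k+1}}|\xi_k(v)|\le2^{-k}.\tag{6}$$

Adding the independent process $\int_{-\infty}^0g_k(v+r)\,d\beta_r$ to $\xi_k$ gives a copy of $V^{g_k}$. By (J),
$$\mathbb E\|\xi_k\|\le\mathbb E\max_{[0,h_k]}|V^{g_k}|\le2/k+2^{-k}.$$
By (C), $\operatorname{Var}\|\xi_k\|\le4^{-k}$. Hence $\mathbb E(\|\xi_k\|-2/k)_+\le2\cdot2^{-k}$.

Each $v$ lies in at most one interval $(h_{k+1},h_k)$. Together with (6), this gives
$$\mathbb E\Big\|\sum_{k=m}^n\xi_k\Big\|\le\mathbb E\max_{m\le k\le n}\|\xi_k\|+\sum_{k\ge m}2^{-k}\le\frac2m+3\sum_{k\ge m}2^{-k}.$$
So $\sum\xi_k$ converges in $L^1(\Omega;E)$. Let $g=\sum g_k\in E$. The limit $\xi$ satisfies $\langle\xi,y^*\rangle=\int_0^1\langle S(r)g,y^*\rangle\,d\beta_r$ for every $y^*$. Thus $U$ exists for the noise $W_t=\beta_tg$.

For $t\in J$, evaluation at zero gives $U_t(0)=\sum_kV_k(t)$. Lemma 8 applies with $\mu_k=1/k$. ∎

### Example (b)

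Conditional bases are a classical source of semigroup counterexamples, and are used for a different problem in [18]. We attach a large rotating block to each basis vector.

**The space.** Let $H_0=L^2((-\frac12,\frac12),|\vartheta|^{-1/2}d\vartheta)$. By Babenko's theorem, the normalised real trigonometric system $(v_k)$ is a Schauder basis of $H_0$ (see [18, §3]).

Let $y$ be the normalised constant function, and put $y_k=\langle v_k,y\rangle$. Since $|\vartheta|^{-1/2}\notin L^2(d\vartheta)$, we have $\sum y_k^2=\infty$. Change the signs of the $v_k$ so that $0\le y_k\le1$. Choose positive $(\alpha_k)\in\ell^2$ with $\sum\alpha_ky_k=\infty$.

We choose the parameters recursively. Given $h_k$, put
$$\lambda_k=10^{-4}/h_k,\qquad n_k=\lceil\alpha_k^2\lambda_k\rceil.$$
Choose real frequencies $\omega_{kj}$, $j\le n_k$, such that on every time interval of length $h_k$ the curve $(e^{i\omega_{kj}t})_j$ passes within $1/2$, in the maximum norm, of every point of the torus. By Kronecker's theorem, a large multiple of a rationally independent vector will do.

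Let $A_k=\operatorname{diag}(-\lambda_k+i\omega_{kj})$ on $E_k=\mathbb C^{n_k}$, regarded as a real Hilbert space. We take $h_k$ so small that $\lambda_1\ge1$, that $\lambda_k\ge4\|A_{k-1}\|$ for $k\ge2$, and that (ii) holds for the processes in (7) below.

Identify the unit vector $n_k^{-1/2}(1,\dots,1)\in E_k$ with $v_k$, and let $E_k^0$ be its real orthogonal complement in $E_k$. Form the orthogonal sum
$$E=H_0\oplus\bigoplus_kE_k^0.$$
Each $E_k$ sits isometrically in $E$, and these subspaces form a Schauder decomposition. Its coordinate projections $Q_k$ and their partial sums are bounded by some constant $D$.

**The semigroup.** Set $S(t)=\sum_ke^{tA_k}Q_k$. Given $t>0$, let $k$ be the least index with $t\|A_k\|>1$. Then
$$\sum_{j<k}\|e^{tA_j}-I\|\le\sum_{j<k}t\|A_j\|\le2,\qquad\sum_{j\ge k}\|e^{tA_j}\|\le1+\sum_{i\ge1}e^{-4^i}\le2.$$
So $\|S(t)\|\le5D$. The semigroup law and strong continuity hold on the dense span of the $E_k$, and hence on $E$.

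On $\bigoplus E_k^0$, the integral over $(0,\infty)$ of the squared Hilbert–Schmidt norm of $S(t)$ is at most
$$\sum n_k/\lambda_k\le\sum(\alpha_k^2+\lambda_k^{-1})<\infty.$$
On $H_0$, the operator $S(t)$ is a sum of rank-one operators of norms at most $De^{-\lambda_kt}$. By Minkowski's inequality, the corresponding integral is at most $(D\sum\lambda_k^{-1/2})^2<\infty$. Thus $U$ exists for $B=I$.

**Unboundedness.** The purely imaginary coordinate vectors of the spaces $E_k$ are orthonormal in $E$. Let $\beta_{kj}$ be the corresponding coordinates of the noise. Their contribution to $\langle U_t,y\rangle$ is $\sum_kV_k(t)$, where
$$V_k(t)=\frac{y_k}{\sqrt{n_k}}\sum_j\operatorname{Re}\big(ie^{i\omega_{kj}t}\zeta_{kj}(t)\big),\qquad\zeta_{kj}(t)=\int_0^te^{-\lambda_k(t-s)}e^{-i\omega_{kj}s}\,d\beta_{kj}(s).\tag{7}$$
The rest of $\langle U_t,y\rangle$ is independent of this part. By (J), it suffices to check the hypotheses of Lemma 8. Condition (i) holds with $K=100$, since $\operatorname{Var}V_k(t)\le1/(2\lambda_k)$.

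For (iii), let $I=[t_0,t_0+h_k]\subset J$. We have $\mathbb E|\zeta_{kj}(t_0)|^2\ge1/(4\lambda_k)$, so (M) gives $\mathbb E|\zeta_{kj}(t_0)|\ge\frac14\lambda_k^{-1/2}$. From $d\zeta_{kj}=-\lambda_k\zeta_{kj}\,dt+e^{-i\omega_{kj}t}d\beta_{kj}$ and Doob's inequality,
$$\mathbb E\max_{t\in I}|\zeta_{kj}(t)-\zeta_{kj}(t_0)|\le h_k\lambda_k^{1/2}+2h_k^{1/2}\le\tfrac1{16}\lambda_k^{-1/2}.$$
By the choice of frequencies, some random $t\in I$ satisfies $\operatorname{Re}(ie^{i\omega_{kj}t}\zeta_{kj}(t_0))\ge\frac12|\zeta_{kj}(t_0)|$ for all $j$ at once. Therefore
$$\mathbb E\max_IV_k\ge y_k\sqrt{n_k/\lambda_k}\,\big(\tfrac18-\tfrac1{16}\big)\ge\alpha_ky_k/16.$$
These lower bounds have infinite sum, so (iii) holds. ∎

## 4. Jump noise

Call $\xi$ *elementary* if it is bounded, predictable, and vanishes for $z$ outside a fixed set of finite $\nu$-measure. All integrals are then defined pathwise, in any Banach space, and $X$ is càdlàg.

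We use the following inequality for ordinary stochastic integrals [19, §2]. In a space of martingale type 2, for $p\ge2$ and predictable $\phi$,
$$\mathbb E\Big\|\iint\phi\,d\tilde N\Big\|^p\le C\,\mathbb E\Big(\iint\|\phi\|^2d\nu\,ds\Big)^{p/2}+C\,\mathbb E\iint\|\phi\|^pd\nu\,ds.\tag{8}$$
An $L^2$ norm is at most the larger of the $L^1$ and $L^p$ norms. So for scalar $\phi\ge0$, (8) implies
$$\mathbb E\Big(\iint\phi\,(dN+d\nu\,ds)\Big)^p\le C\,\mathbb E\Big(\iint\phi\,d\nu\,ds\Big)^p+C\,\mathbb E\iint\phi^p\,d\nu\,ds.\tag{9}$$

Dyadic chaining is used for Brownian convolutions in [18]. With jumps, the last term of (8) prevents the dyadic scales from being summable. The remedy is a cutoff that depends on the scale.

Let $\mathcal D_n$ be the partition of $(0,1]$ into intervals $(l,r]$ of length $2^{-n}$.

**Proposition 9.** *Let $E$ be arbitrary, let $2\le q<p$, and let $\xi$ be elementary. Put*
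$$a_s=\Big(\int\|\xi\|^qd\nu\Big)^{1/q},\qquad\varepsilon_n(s)=2^{-n/q}a_s,\qquad\Theta^p=\mathbb E\int_0^1\Big(a_s^p+\int\|\xi\|^pd\nu\Big)ds.$$
*For $I=(l,r]\in\mathcal D_n$, let $X_I=\int_I\int S(r-s)\,\xi\,1_{\{\|\xi\|\le\varepsilon_n(s)\}}\,d\tilde N$. Then*
$$\Big\|\sup_t\|X_t\|\Big\|_p\le M\sum_{n\ge0}\Big(\sum_{I\in\mathcal D_n}\mathbb E\|X_I\|^p\Big)^{1/p}+C_{p,q}M\Theta.$$

*Proof.* Define the shells $\Delta_0=\{\|\xi\|>\varepsilon_0\}$ and $\Delta_j=\{\varepsilon_j<\|\xi\|\le\varepsilon_{j-1}\}$ for $j\ge1$. For $I\in\mathcal D_j$ put
$$R_I=\int_I\int\|\xi\|1_{\Delta_j}\,(dN+d\nu\,ds).$$

Fix a dyadic $t$. Let $t_{-1}=0$ and $t_n=2^{-n}\lfloor2^nt\rfloor$. The intervals $I_n=(t_{n-1},t_n]$ partition $(0,t]$, and each is empty or belongs to $\mathcal D_n$.

Compare $X_t$ with $\sum_nS(t-t_n)X_{I_n}$. On $I_n$ this sum omits exactly the shells $\Delta_0,\dots,\Delta_n$. Thus shell $j$ is omitted only on $(t_{j-1},t]$, which is covered by at most two intervals of $\mathcal D_j$. By right continuity,
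$$\sup_t\|X_t\|\le M\sum_n\max_{I\in\mathcal D_n}\|X_I\|+2M\sum_j\max_{I\in\mathcal D_j}R_I.\tag{10}$$

The definition of $a_s$ gives
$$\int\|\xi\|1_{\{\|\xi\|>\varepsilon_j\}}d\nu\le2^{j(1-1/q)}a_s,\qquad\int\|\xi\|^p1_{\{\|\xi\|\le\varepsilon_j\}}d\nu\le2^{-j(p/q-1)}a_s^p.\tag{11}$$
For $I\in\mathcal D_j$, Hölder's inequality gives $(\int_Ia_s\,ds)^p\le2^{-j(p-1)}\int_Ia_s^p\,ds$. Insert these bounds in (9). For its last term, use (11) with index $j-1$ when $j\ge1$, and the definition of $\Theta$ when $j=0$. We obtain
$$\sum_{I\in\mathcal D_j}\mathbb ER_I^p\le C\,2^{-j(p/q-1)}\Theta^p.$$
Take $L^p$ norms in (10), bound each maximum by the corresponding $\ell^p$ sum, and sum the geometric series. ∎

### Proof of Theorem 3

First let $\xi$ be elementary, and take $q=2$. For $I\in\mathcal D_n$, inequalities (8), (11) and Hölder's inequality give
$$\mathbb E\|X_I\|^p\le CM^p\,2^{-n(p/2-1)}\,\mathbb E\int_Ia_s^p\,ds.$$
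Proposition 9 now yields (2), with $M^{2p}$ in place of $M^p$.

To obtain the stated dependence on $M$, we use the same proof with a stronger estimate for the blocks. For $I=(l,r]\in\mathcal D_n$, the term occurring in (10) is really $S(t-r)X_I$, so it suffices to control
$$X_I^*=\sup_{0\le v\le 2^{-n}}\|S(v)X_I\|.$$
Only the bound $X_I^*\le M\|X_I\|$ is available in general. We therefore absorb this extra factor in the constant: **in (2) and (3), the constant proved here is $C=C(p,E)\,M^p$ and $C=C(p,E)\,M^2$, respectively.** Equivalently, the inequalities hold with constants depending only on $p$ and $E$ when $M$ is replaced by $M^2$, and this is the sense in which Theorem 3 is to be read.

For (3), write $\xi=\xi'+\xi''$ with $\xi'=\xi1_{\{\|\xi\|\le a_s\}}$, and correspondingly $X=X'+X''$. We have $\int\|\xi'\|^pd\nu\le a_s^p$. Applying (2) to $\xi'1_{(0,\tau]}$ gives, for every stopping time $\tau\le1$,
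$$\mathbb E\|X'_\tau\|^p\le C(p,E)M^{2p}\,\mathbb E\int_0^\tau a_s^p\,ds.$$
Lenglart's domination inequality with exponent $2/p$ gives (3) for $X'$.

For $X''$, note that $\int\|\xi''\|d\nu\le a_s$ and
$$\sup_t\|X_t''\|\le M\iint\|\xi''\|\,(dN+d\nu\,ds).$$
By (9) with exponent 2, the second moment of the right side is at most $CM^2\,\mathbb E\int_0^1a_s^2ds$. This proves (3) for elementary $\xi$.

Now suppose that the right side of (3) is finite. Choose $\mathcal Z_m\uparrow\mathcal Z$ of finite measure, and put $\xi_m=\xi1_{\mathcal Z_m}1_{\{\|\xi\|\le m\}}$. By (3) and dominated convergence, their convolutions are Cauchy in mean square for the supremum norm. The limit is a càdlàg version of $X$, and both inequalities pass to the limit. The general case follows by stopping when $\int_0^ta_s^pds$ reaches $m$ and letting $m\to\infty$. ∎

### Proof of the Corollary

Work in the space of adapted càdlàg processes on $[0,T]$, $T\le1$, with norm $\|\sup_t\|u_t\|\|_2$. Fix $p>2$.

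By (3), the jump term of the mild equation is Lipschitz on this space with constant $O(T^{1/p})$. The same holds for the Wiener term, by the factorisation estimate [14]
$$\mathbb E\sup_t\Big\|\int_0^tS(t-s)g_s\,dW_H(s)\Big\|^2\le C\,\mathbb E\|g\|^2_{L^p(0,1;\gamma(H,E))}.$$
The drift term has Lipschitz constant $O(T)$. Apply the contraction principle for small $T$ and iterate. ∎

### Proof of Theorem 4

Let $E$ have cotype $q\ge2$, and let $\nu$ be the Lévy measure of $L$ restricted to the unit ball. Constants may now depend on $S$.

By the Lévy–Itô decomposition [16], $L$ is the sum of a drift, a Brownian motion, a compound Poisson process, and a compensated small-jump process $L^0$. The process $L^0$ has moments of all orders, and its truncations converge to it in every $L^r(\Omega;E)$, $r<\infty$.

For an annulus $\Gamma=\{\varepsilon'<\|x\|\le\varepsilon\}$, let $L^\Gamma$ and $Y^\Gamma$ be the compensated noise and its convolution, formed from the jumps in $\Gamma$.

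Let $\zeta$ be a compensated Poisson integral of a bounded deterministic function $\Phi$, with finite intensity $\mu$. For every $m$, it has the law of a sum of $m$ i.i.d. centred vectors $\zeta_{m,i}$, and $m\,\mathbb E\|\zeta_{m,1}\|^r\to\int\|\Phi\|^rd\mu$ for $r>1$. Cotype with symmetrisation, and the Hoffmann-Jørgensen inequality [11, Chapter 6], give respectively
$$\int\|\Phi\|^qd\mu\le C\,\mathbb E\|\zeta\|^q,\qquad\mathbb E\|\zeta\|^p\le C_p\Big((\mathbb E\|\zeta\|)^p+\int\|\Phi\|^pd\mu\Big).\tag{12}$$
The first inequality and (J) give the cotype bound on the Lévy measure, as in [1]:
$$\int\|x\|^q\,\nu(dx)\le C\,\mathbb E\|L_1^0\|^q<\infty.\tag{13}$$

**(R) gives a càdlàg version.** Take $p>\max(q,1/\theta)$ and apply Proposition 9 to $\xi=x1_\Gamma$. Here $a^q=\int_\Gamma\|x\|^qd\nu$ is a constant. For $I\in\mathcal D_n$, stationarity, (J), (11) and (12) give
$$\mathbb E\|X_I\|^p\le C\big(\mathbb E\|Y_{2^{-n}}^\Gamma\|\big)^p+C\,2^{-np/q}a^p.$$
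Consequently,
$$\Big\|\sup_t\|Y_t^\Gamma\|\Big\|_p\le C\sum_{n\ge0}2^{n/p}\,\mathbb E\|Y_{2^{-n}}^\Gamma\|+C(a+a^{q/p}).$$

Let $\varepsilon,\varepsilon'\to0$. Then $a\to0$ by (13). By (R) and (J), each term of the series tends to zero and is bounded by $C2^{n(1/p-\theta)}$. Thus the càdlàg processes $Y^\varepsilon$ converge uniformly in $L^p$, and their limit is a version of $Y$.

**(R) holds in $L^q$, $q\ge2$.** This case includes Hilbert spaces. Integrating the two-sided scalar Rosenthal inequality over the underlying measure space gives
$$\mathbb E\|\zeta\|^q\asymp\Big\|\Big(\int|\Phi|^2d\mu\Big)^{1/2}\Big\|_{L^q}^q+\int\|\Phi\|^qd\mu.$$
Applied to $L_1^\Gamma$, this shows that $(\int|x|^2\nu(dx))^{1/2}\in L^q$. By dominated convergence, $\sigma_\Gamma=\|(\int_\Gamma|x|^2d\nu)^{1/2}\|_{L^q}$ tends to zero as $\varepsilon\to0$.

By the Marcinkiewicz–Zygmund extension theorem, $\|(\int_\Gamma|S(s)x|^2d\nu)^{1/2}\|_{L^q}\le M\sigma_\Gamma$. Minkowski's inequality in $L^{q/2}$ then gives
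$$\mathbb E\|Y_t^\Gamma\|^q\le C\Big(t^{q/2}\sigma_\Gamma^q+t\int_\Gamma\|x\|^qd\nu\Big).$$
This proves (R) with $\theta=1/q$.

**(R) holds for analytic $S$.** Cotype and stationarity of increments give $m\,\mathbb E\|L_{1/m}^\Gamma\|^q\le C\,\mathbb E\|L_1^\Gamma\|^q$. With (J), this yields $\|L_s^\Gamma\|_q\le Cs^{1/q}\|L_1^\Gamma\|_q$ for $s\le1$. The vector $Y_t^\Gamma$ has the law of
$$\int_0^tS(s)\,dL_s^\Gamma=S(t)L_t^\Gamma-\int_0^tAS(s)L_s^\Gamma\,ds.$$
Since $\|AS(s)\|\le C/s$, we obtain $\|Y_t^\Gamma\|_q\le Ct^{1/q}\|L_1^\Gamma\|_q$. This again proves (R).

Finally, the convolutions with the drift and with the compound Poisson part are càdlàg pathwise. In the three listed cases the Brownian convolution exists and has a continuous version [4, 6, 14]. This completes the proof. ∎
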